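\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\HB}{\mathcal{HB}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the Adams-Cardon theorem]{A short proof of the Adams-Cardon theorem on sums having only real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C15. Secondary 30D15.}


\begin{abstract}
Adams and Cardon proved that certain weighted sums of products of
Hermite-Biehler functions vanish only on the real axis. We give a
short proof of their theorem by bounding the modulus of such a sum
from below. The bound comes from the triangle inequality, applied
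once for each Hermite-Biehler function. Neither the Lee-Yang
induction, nor counting of zeros, nor Hurwitz's theorem is needed.
As examples, we treat sums of exponentials and two circle theorems.
\end{abstract}

\maketitle

\section{Introduction}

For an entire function $\omega$, write
$\omega^*(z)=\overline{\omega(\bar z)}$. The Hermite-Biehler class
$\HB$ consists of the entire functions $\omega$ that have no zeros
with $\im(z)\leq 0$ and that satisfy $|\omega(z)|<|\omega^*(z)|$ for
$\im(z)>0$. Its theory is developed in chapter VII of~\cite{Levin}.
Replacing $z$ by $\bar z$, we may write the defining inequality as
\begin{equation}\label{eqn:HB}
|\omega(z)|>|\omega^*(z)| \qquad \text{for} \qquad \im(z)<0.
\end{equation}

The sum $\omega+\omega^*$ cannot vanish at a nonreal point $z$,
because there
\begin{equation}\label{eqn:triangle}
|\omega(z)+\omega^*(z)| \geq \bigl|\,|\omega(z)|-|\omega^*(z)|\,\bigr|>0.
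\end{equation}
Building on Cardon's work on exponential sums~\cite{Cardon2004},
Adams and Cardon~\cite{AC} found a large family of sums whose zeros
are likewise real. Our purpose is to show that the reason given
in~\eqref{eqn:triangle} extends to the whole family.

The sums are defined as follows. Let $G$ be a real entire function
of genus $0$ or $1$ whose zeros are all real, so that
\begin{equation}\label{eqn:G}
G(s)=cs^qe^{\alpha s}\prod_m (1-s/\alpha_m)e^{s/\alpha_m}.
\end{equation}
Here $c\neq0$, $\alpha$, and $\alpha_m\neq 0$ are real, $q\geq0$ is
an integer, and the product may be infinite, finite, or empty. Fix
$\omega_1,\ldots,\omega_n\in\HB$ and $a_1,\ldots,a_n>0$. For each
subset $S$ of $T=\{1,\ldots,n\}$, put $S'=T\setminus S$ and
\[
\sigma_S=\sum_{\ell\in S}a_\ell-\sum_{k\in S'}a_k .
\]
In particular, $\sigma_T=a_1+\cdots+a_n$. Set
\begin{equation}\label{eqn:Hn}
H_n(z)=\sum_{S\subseteq T}G(i\sigma_S)
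\prod_{\ell\in S}\omega_\ell(z)\prod_{k\in S'}\omega_k^*(z).
\end{equation}
Thus $H_1(z)=G(ia_1)\omega_1(z)+G(-ia_1)\omega_1^*(z)$.

We prove the following statement, whose last assertion is the main
theorem of Adams and Cardon~\cite[Theorem~1.1]{AC}.

\begin{theorem}\label{theorem:main}
For every nonreal $z$,
\begin{equation}\label{eqn:main}
|H_n(z)|\geq |G(i\sigma_T)|\prod_{k=1}^n
\bigl|\,|\omega_k(z)|-|\omega_k^*(z)|\,\bigr|>0.
\end{equation}
In particular, $H_n$ has only real zeros.
\end{theorem}

In \S\ref{section:Polya} we describe the original proof and the
classical ideas from which ours is built. The proof of
Theorem~\ref{theorem:main} occupies \S\ref{section:Proof} and quotes
no earlier result. Some examples and a question follow in
\S\ref{section:Examples}.

\section{A theorem of P\'olya and the proof of Adams and Cardon}\label{section:Polya}

Both proofs descend from a lemma in P\'olya's 1926 paper on the
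Riemann $\xi$-function.

\begin{proposition}[P\'olya~\cite{Polya}, Hilfssatz II]\label{prop:Polya}
If $G$ has the form~\eqref{eqn:G} and has at least one zero, then for
$a>0$ and real $b$ every zero of $e^{ib}G(s+ia)+e^{-ib}G(s-ia)$ is
real.
\end{proposition}

Adams and Cardon observed that $H_n(z)$ is obtained by applying to
$G$ a succession of $n$ operators
\begin{equation}\label{eqn:operator}
f(s)\longmapsto u f(s+ia)+v f(s-ia),
\end{equation}
with $(a,u,v)=(a_k,\omega_k(z),\omega_k^*(z))$, and then putting
$s=0$. We borrow this description. Proposition~\ref{prop:Polya}
concerns the case $|u|=|v|$, which never occurs for nonreal $z$. To
reach that case, they replace the quotients $\omega_k/\omega_k^*$ by
independent variables and adapt the induction of Lee and
Yang~\cite{LeeYang}, moving a supposed zero by M\"obius
transformations until all but one of its coordinates have modulus
$1$. Two further lemmas, one of them a growth estimate, ensure that
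the iterates keep enough zeros for Proposition~\ref{prop:Polya} to
apply. Two limiting arguments, each resting on Hurwitz's theorem,
finish the proof. We know of no other published proof of their
theorem.

We work directly with $|u|>|v|$. The zeros of the iterates then leave
the real axis, but they stay in the closed lower half plane. The
reason is the comparison of $|f(s+ia)|$ with $|f(s-ia)|$, one linear
factor at a time. This device is P\'olya's, and it was developed by
de~Bruijn~\cite{deBruijn}. Katkova, Tyaglov, and
Vishnyakova~\cite{KTV} apply it to compositions of difference
operators acting on polynomials with zeros on a line, in a strip, or
in a half plane; they attribute the half plane result for a single
operator to Kuipers. Preservers of half planes and strips are
classified in general by Borcea and Br\"and\'en~\cite{BBmaster} and
by Br\"and\'en and Chasse~\cite{BC}. We therefore claim no novelty
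for the single step, Lemma~\ref{lemma:step} below.

What we add is the observation that this step proves the theorem,
and that it is best iterated as an inequality. A statement about the
location of zeros would need Hurwitz's theorem to pass from
polynomials to entire functions, together with a proof that the limit
is not identically zero. A lower bound passes to pointwise limits as
it stands.

\section{Proof of Theorem~\ref{theorem:main}}\label{section:Proof}

Let $\E$ be the set of functions $e^{\beta s}p(s)$, where $\beta$ is
real and $p$ is a complex polynomial that does not vanish for
$\im(s)>0$. The theorem will follow by substitution in the next
inequality.

\begin{proposition}\label{prop:bound}
Let $G$ be a pointwise limit of functions in $\E$. For
$1\leq k\leq n$, let $a_k>0$ and let $u_k,v_k$ be complex numbers with
$\delta_k=|u_k|-|v_k|>0$. Then
\begin{equation}\label{eqn:bound}
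\Bigl|\sum_{S\subseteq T}G(i\sigma_S)\prod_{\ell\in S}u_\ell\prod_{k\in S'}v_k\Bigr|
\geq \delta_1\cdots\delta_n\,|G(i\sigma_T)|.
\end{equation}
\end{proposition}

\begin{proof}
Both sides depend continuously on finitely many values of $G$, so we
may assume that $G\in\E$. Put
\[
f_0=G,\qquad f_k(s)=u_kf_{k-1}(s+ia_k)+v_kf_{k-1}(s-ia_k).
\]
Expanding the recursion shows that the sum in~\eqref{eqn:bound} is
$f_n(0)$. By Lemma~\ref{lemma:step} below, applied for
$k=1,\ldots,n$ in turn, each $f_k$ belongs to $\E$ and satisfies
$|f_k(s)|\geq\delta_k|f_{k-1}(s+ia_k)|$ for $\im(s)\geq0$. Hence
\[
|f_n(0)|\geq\delta_n|f_{n-1}(ia_n)|\geq\cdots\geq
\delta_n\cdots\delta_1|f_0(ia_n+\cdots+ia_1)|. \qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:step}
Let $f\in\E$, $a>0$, and $|u|>|v|$. Then $g(s)=uf(s+ia)+vf(s-ia)$
belongs to $\E$, and
\begin{equation}\label{eqn:step}
|g(s)|\geq(|u|-|v|)\,|f(s+ia)| \qquad\text{for}\qquad \im(s)\geq0.
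\end{equation}
\end{lemma}

\begin{proof}
Write $f(s)=Ce^{\beta s}\prod_j(s-r_j)$ with $\im(r_j)\leq0$, and let
$\im(s)\geq0$. The exponential has the same modulus at $s+ia$ and at
$s-ia$, while
\[
|s+ia-r_j|^2-|s-ia-r_j|^2=4a\im(s-r_j)\geq0.
\]
So $|f(s-ia)|\leq|f(s+ia)|$, and the triangle inequality
gives~\eqref{eqn:step}. The right side of~\eqref{eqn:step} is
positive, because $\im(s+ia)>0$. Since $g$ is $e^{\beta s}$ times a
polynomial, it follows that $g\in\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Since $G$ is real and $\sigma_{S'}=-\sigma_S$, exchanging $S$ and
$S'$ in~\eqref{eqn:Hn} gives $H_n(\bar z)=\overline{H_n(z)}$. Thus
\eqref{eqn:main} is unchanged when $z$ is replaced by $\bar z$, and
we may assume that $\im(z)<0$. The partial products of~\eqref{eqn:G}
belong to $\E$ and converge to $G$. By~\eqref{eqn:HB}, we may apply
Proposition~\ref{prop:bound} with $u_k=\omega_k(z)$ and
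$v_k=\omega_k^*(z)$. This gives the first inequality
in~\eqref{eqn:main}. The second holds by~\eqref{eqn:HB} and because
$G$ does not vanish at the nonreal point $i\sigma_T$.
\end{proof}

\section{Examples and a Question}\label{section:Examples}

The examples below illustrate the bound and the method. None of them
is needed for Theorem~\ref{theorem:main}.

\begin{example}[Exponential sums]\label{example:exponential}
The choice $\omega_k(z)=e^{ib_kz}$ with $b_k>0$ gives the sums studied
by Cardon~\cite{Cardon2004}. For these, \eqref{eqn:main} reads
\[
|H_n(x+iy)|\geq 2^n\,|G(i\sigma_T)|\prod_{k=1}^n\sinh(b_k|y|).
\]
If $G=1$ and every $b_k=1$, then $H_n(z)=(2\cos z)^n$, and equality
holds on the line $x=\pi/2$.
\end{example}

\begin{example}[Laguerre-P\'olya class]
For $\gamma>0$, the function $e^{-\gamma s^2}$ is the limit of the
polynomials $(1-\gamma s^2/N)^N\in\E$. Since $\E$ is closed under
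products, the proof of Theorem~\ref{theorem:main} still applies when
this factor is inserted in~\eqref{eqn:G}. The theorem therefore holds
for every nonzero $G$ in the Laguerre-P\'olya class.
\end{example}

\begin{example}[The circle theorem of Adams and Cardon]\label{example:circle}
With $G$ as in~\eqref{eqn:G}, let
$P_n(t)=\sum_{S\subseteq T}G(i\sigma_S)t^{|S|}$. If $|t|>1$, take
$(u_k,v_k)=(t,1)$ in Proposition~\ref{prop:bound}. If $|t|<1$, take
$(u_k,v_k)=(1,\bar t\,)$. The sum in~\eqref{eqn:bound} is $P_n(t)$ in
the first case and $\overline{P_n(t)}$ in the second, so
\[
|P_n(t)|\geq|G(i\sigma_T)|\,\bigl|\,|t|-1\,\bigr|^n .
\]
This recovers the fact, noted in~\cite[\S4]{AC}, that $P_n$ vanishes
only on the unit circle.
\end{example}

\begin{example}[The circle theorem of Lee and Yang]
Adams and Cardon asked for a common source of their result and that
of Lee and Yang. For the two circle theorems, one is obtained by
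giving each shift its own variable. Working with polynomials that do
not vanish on a product of half planes is the approach of Lieb and
Sokal~\cite{LiebSokal} and of Borcea and
Br\"and\'en~\cite{BBII}.\footnote{A passage commented out of the
arXiv source of~\cite{BBII} announces a higher-dimensional form of
P\'olya's lemma extending~\cite{AC}. We have not seen its statement
or proof, and it may overlap with this example.}

Let $U$ be the open upper half plane, and let $F$ be a polynomial in
$s=(s_1,\ldots,s_n)$ with no zeros in $U^n$. With $u_k,v_k,\delta_k$
as in Proposition~\ref{prop:bound}, and $e_k$ the $k$th unit vector,
put
\[
f_0=F,\qquad f_k(s)=u_kf_{k-1}(s+ie_k)+v_kf_{k-1}(s-ie_k).
\]
Lemma~\ref{lemma:step}, applied in the variable $s_k$, shows
inductively that $|f_k(s)|\geq\delta_k|f_{k-1}(s+ie_k)|>0$ on $U^n$.
The first of these inequalities extends by continuity to the closure
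of $U^n$. As before, we conclude that
\begin{equation}\label{eqn:several}
|f_n(0)|\geq\delta_1\cdots\delta_n\,|F(i,\ldots,i)|.
\end{equation}
For a polynomial $G\in\E$, the choice $F(s)=G(a_1s_1+\cdots+a_ns_n)$
returns~\eqref{eqn:bound}. Given real numbers
$A_{k\ell}=A_{\ell k}\in(-1,1)$, choose instead
\[
F(s)=\prod_{k<\ell}\frac{(1+A_{k\ell})-(1-A_{k\ell})s_ks_\ell}{2}.
\]
This has no zeros in $U^n$, since a product of two points of $U$ is
never a positive number. When $s_k,s_\ell\in\{i,-i\}$, the displayed
factor equals $1$ if $s_k=s_\ell$ and $A_{k\ell}$ otherwise. Taking
$(u_k,v_k)=(t,1)$ for $|t|>1$ and $(u_k,v_k)=(1,t)$ for $|t|<1$, we
obtain from~\eqref{eqn:several}
\[
\Bigl|\sum_{S\subseteq T}t^{|S|}\prod_{\ell\in S}\prod_{k\in S'}A_{k\ell}\Bigr|
\geq\bigl|\,|t|-1\,\bigr|^n .
\]
The polynomial on the left can therefore vanish only when $|t|=1$,
which is the circle theorem of~\cite{LeeYang}.
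\end{example}

We end with a question that our bound does not settle.

\begin{problem}
Cardon~\cite{Cardon2005} obtained Fourier transforms with only real
zeros as limits of normalized exponential sums $2^{-n}H_n$. The factor
$\prod_k\sinh(b_k|y|)$ in Example~\ref{example:exponential} tends to
$0$ when $n$ grows and the $b_k$ become small. Is there an equally
elementary lower bound that remains positive in such limits?
\end{problem}

\end{document}
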